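\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\frac}
\newcommand{\ov}{\overline}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\ph}{\varphi}
\renewcommand{\th}{\theta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Interpolation and corona theorems for model subspaces]
{Interpolation and corona theorems\\ for model subspaces of $H^\infty$}
\author{Claude}
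\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary inner function $\th$, we characterize the sequences in the disk that are interpolating for one of the star-invariant subspaces $K^\infty_{\th^n}$. They are those for which Carleson's condition survives all small perturbations in the metric $(1-|\th|^2)|dz|/(1-|z|^2)$, and it suffices to test one explicit perturbation. Each such sequence is a finite union of interpolating sequences for $K^\infty_{\th^2}$, and the exponent $2$ cannot be lowered. We also prove that $H^\infty=K^\infty_{\th^2}+\th H^\infty$, with an absolute constant, which extends a theorem of Vinogradov from interpolating Blaschke products to all inner functions. A corona theorem for model subspaces follows.
\end{abstract}

\maketitle

\section{Introduction and results}

We write $\D$ for the unit disk, $\T$ for the unit circle and $H^p$ for the Hardy spaces, whose elements are also regarded as functions on $\T$; see \cite{G}. The norm of $L^\infty$ is denoted by $\|\cdot\|$. A nonconstant inner function $\th$ gives rise to the {\it star-invariant}, or {\it model}, subspaces
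$$K^p_\th:=H^p\cap\th\,\ov{zH^p},\qquad 1\le p\le\infty.$$
A sequence $\{z_j\}$ of distinct points of $\D$ is called {\it interpolating for} a space $X\subset H^\infty$ if $X|_{\{z_j\}}=\ell^\infty$. For $X=H^\infty$, Carleson \cite{C1} proved that this happens exactly when
\begin{equation}\label{carl}
\inf_j\prod_{k\ne j}\left|\f{z_j-z_k}{1-\ov z_kz_j}\right|>0.
\end{equation}
Equivalently, the points are hyperbolically separated and $\sum_j(1-|z_j|)\de_{z_j}$ is a Carleson measure. We are looking for the counterpart of this theorem in model subspaces.

One case has been studied closely. Suppose \eqref{carl} holds and $B$ is the Blaschke product with zeros $\{z_j\}$. The sequence is then interpolating for $K^\infty_B$ only under the uniform Frostman condition \cite{HV,Co}, but by a theorem of Vinogradov \cite{V} it is always interpolating for $K^\infty_{B^2}$. The trace space $K^\infty_B|_{\{z_j\}}$ was described by Dyakonov \cite{D}, and Gorkin and Wick \cite{GW} went on to treat unions and perturbations of such sequences.

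The general problem, in which the inner function and the points are unrelated, is brought up in \cite{D}. For $p=\infty$ and $\th(z)=\exp\f{z+1}{z-1}$, it amounts to interpolation in the Bernstein space, where the answer is due to Beurling \cite{Be} and to Ortega-Cerd\`a and Seip \cite{OS}. Results for finite $p$ can be found in \cite{AH,HNP,MNO}; they typically assume that $\sup_j|\th(z_j)|<1$ or that $\th$ has some regularity. Here no assumption is made on either $\th$ or $\{z_j\}$. On the other hand, as in \cite{V,AH}, we allow the model space to be enlarged, by raising $\th$ to a power.

Define the {\it $\th$-length} of a curve $\Gamma\subset\D$ as
$$\ell_\th(\Gamma):=\int_\Gamma\f{1-|\th(z)|^2}{1-|z|^2}\,|dz|,$$
and let $d_\th(z,w)$ be the infimum of $\ell_\th(\Gamma)$ over the curves joining $z$ to $w$. Given $z\in\D$ and $\eps>0$, let $z^\eps$ be the point of the segment $[0,z]$ for which $\ell_\th([z^\eps,z])=\eps$. If $\ell_\th([0,z])<\eps$, we put $z^\eps=0$.

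\begin{thm}\label{main}
Let $\th$ be a nonconstant inner function and $\{z_j\}$ a sequence of distinct points in $\D$. The following are equivalent.

{\rm (a)} For some $n$, the sequence is interpolating for $K^\infty_{\th^n}$.

{\rm (b)} For some $n$, there are $f_j\in K^\infty_{\th^n}$ with $f_j(z_k)=\de_{jk}$ and $\sup_j\|f_j\|<\infty$.

{\rm (c)} The sequence is a finite union of interpolating sequences for $K^\infty_{\th^2}$, and $\inf_{j\ne k}d_\th(z_j,z_k)>0$.

{\rm (d)} For some $\eps>0$, every sequence $\{z'_j\}$ with $\sup_jd_\th(z_j,z'_j)\le\eps$ satisfies Carleson's condition \eqref{carl}.

{\rm (e)} For some $\eps>0$, we have $\inf_{j\ne k}d_\th(z_j,z_k)\ge3\eps$, and $\sum_j(1-|z_j^\eps|)\,\de_{z_j^\eps}$ is a Carleson measure.
\end{thm}

When $\sup_j|\th(z_j)|<1$, the metric $d_\th$ is comparable to the hyperbolic one near the $z_j$'s, and (d) reduces to \eqref{carl}. In general, however, a small $d_\th$-ball may reach the circle or contain huge hyperbolic disks.

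The exponent in (a) cannot be fixed in advance. In the upper half-plane with $\th(z)=e^{iz}$, Beurling's theorem shows that the sequence $\{\tau k+i\}_{k\in\Z}$ requires $n>2\pi/\tau$. The exponent in (c), by contrast, is universal. It is also the best possible.

\begin{thm}\label{sharp}
There is an interpolating Blaschke product $B$ whose zero sequence is not a finite union of interpolating sequences for $K^\infty_B$.
\end{thm}

The proof of Theorem \ref{main} rests on the next result. It replaces, at the endpoint $p=\infty$, the decomposition $H^p=K^p_\th\oplus\th H^p$ that the M. Riesz theorem provides for $1<p<\infty$.

\begin{thm}\label{vino}
Let $0<c,r<1$, and let $\th$ and $\ph$ be inner functions such that
\begin{equation}\label{dom}
|\ph(z)|\ge c\quad\text{whenever}\quad|\th(z)|>r.
\end{equation}
Then for each $h\in H^\infty$ there is $g\in K^\infty_{\ph\th}$ with $g-h\in\ph H^\infty$ and
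$$\|g\|\le C(c,r)\sup\{|h(z)|:\,|\th(z)|\le r\}.$$
In particular, every inner function $\th$ satisfies
\begin{equation}\label{sum}
H^\infty=K^\infty_{\th^2}+\th H^\infty,
\end{equation}
the norms of the summands being controlled by an absolute constant.
\end{thm}

For interpolating Blaschke products, \eqref{sum} is Vinogradov's theorem, and the results quoted above show that it fails with $\th$ in place of $\th^2$. For finite Blaschke products, it says that a Nevanlinna--Pick problem solvable in the unit ball of $H^\infty$ has a rational solution of norm at most $C$ whose only poles are the reflected nodes, each of order at most $2$. Here $C$ depends neither on the number of the nodes nor on their position.

Our last result is best stated for the space
$$\K_\th:=H^\infty\cap\th\,\ov{H^\infty}=K^\infty_{z\th},$$
which contains the constants and carries the involution $f^\#:=\th\ov f$.

\begin{thm}\label{corona}
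Let $f_1,\dots,f_N\in\K_\th$ and $\sum_i|f_i|^2\le1$. In order that
$$f_1\K_{\th^2}+\dots+f_N\K_{\th^2}=\K_{\th^3},$$
it is necessary and sufficient that, for some $\de>0$,
\begin{equation}\label{cc}
\sum_i|f_i|^2\ge\de^2\quad\text{and}\quad\sum_i|f_i^\#|^2\ge\de^2\quad\text{on }\D.
\end{equation}
In this case, each $h\in\K_{\th^3}$, and in particular $h=1$, equals $\sum_if_ig_i$ for some $g_i\in\K_{\th^2}$ with $\|g_i\|\le C(N,\de)\|h\|$.
\end{thm}

For $\th=z^n$, this solves the B\'ezout equation for polynomials of degree at most $n$ by polynomials of degree at most $2n$, with bounds independent of $n$. Degree-dependent bounds for the solutions of minimal degree are given in \cite{FHRT}.

We do not determine the least admissible $n$ in Theorem \ref{main}(a), so the description of the interpolating sequences for one fixed space $K^\infty_\th$ remains open. Such a description would have to contain both Beurling's density condition and the Frostman condition.

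Section 2 lists the tools we need. Theorems \ref{vino} and \ref{corona} are proved in Section 3, Theorem \ref{main} in Sections 4 and 5, and Theorem \ref{sharp} in Section 6.

\section{Preliminaries}

The spaces $\K_\th$ are weak-star closed and satisfy $\K_\th\K_\ph\subset\K_{\th\ph}$. If $f\in\K_\th$, then $f-\ov{f^\#(0)}\th\in K^\infty_\th$. For $a\in\D$, put
$$e_a:=1-\ov a\th,\qquad\th_a:=\f{\th-a}{1-\ov a\th}.$$
Since $\th_a=\th\ov e_a/e_a$ on $\T$, we have
\begin{equation}\label{shift}
\K_{\th^n}=e_a^n\K_{\th_a^n}.
\end{equation}
If $b_\ze$ is the Blaschke factor vanishing at $\ze$, then
\begin{equation}\label{eb}
e_{\th(\ze)}\in\K_\th\quad\text{and}\quad e_{\th(\ze)}b_\ze\in\K_\th,
\end{equation}
because $(e_{\th(\ze)}b_\ze)^\#=(\th-\th(\ze))/b_\ze$.

We shall often use {\it successive approximation}. A sequence is interpolating for a closed subspace $X\subset H^\infty$ as soon as each element of the unit ball of $\ell^\infty$ lies within $1/2$ of the trace of some $f\in X$ with $\|f\|\le C$.

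The first lemma is an interior form of Levin's Bernstein-type inequality \cite{L}. Inequalities of this kind were applied to perturbations of interpolation nodes by Baranov \cite{Ba}.

\begin{lem}\label{bern}
Let $f\in\K_\th$, $\|f\|\le1$, and let $m_z$ be the harmonic measure at $z\in\D$. Then
$$\int_\T|f|^2dm_z-|f(z)|^2\le1-|\th(z)|^2,\qquad|f'(z)|\le\f{1-|\th(z)|^2}{1-|z|^2}.$$
Consequently, $|g(z)-g(w)|\le n\|g\|\,d_\th(z,w)$ for $g\in\K_{\th^n}$.
\end{lem}

\begin{proof}
By M\"obius invariance, we may take $z=0$. Let $P_-$ be the orthogonal projection onto $\ov{zH^2}$. Then $\ov f-\ov{f(0)}=P_-\big((\ov\th-\ov{\th(0)})f^\#\big)$, whence $\|f-f(0)\|_2^2\le1-|\th(0)|^2$. Moreover, $(f-f(0))/z$ lies in $K^2_\th$, where evaluation at $0$ has norm $(1-|\th(0)|^2)^{1/2}$. This bounds $f'(0)$. For the last claim, note that $1-|\th^n|^2\le n(1-|\th|^2)$.
\end{proof}

Both $\K_\th$ and $d_\th$ are conformally invariant, and we shall mostly work in the upper half-plane $\C_+$. There the element of $\th$-length is $\om(z)|dz|/(2\Im z)$, where
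$$\om:=1-|\th|^2.$$
We also write
$$b_a(z):=\f{z-a}{z-\ov a},\qquad P(z,a):=1-|b_a(z)|^2=\f{4\Im z\,\Im a}{|z-\ov a|^2},$$
and $B_E:=\prod_{a\in E}b_a$ for a finite family $E\subset\C_+$. For an interval $I\subset\R$, let $Q(I):=I\times(0,|I|]$ and $T(I):=I\times(|I|/2,|I|]$. The Carleson norm of a measure $\mu$ is $\|\mu\|_*:=\sup_I\mu(Q(I))/|I|$.

The next lemma is Vinogradov's theorem \cite{V}, which he obtained by modifying a formula of Jones \cite{J}. We include a proof because we need a uniform constant.

\begin{lem}\label{vlem}
Let $\Lambda=\{a_j\}\subset\C_+$ be finite, $B=B_\Lambda$, and $|(B/b_{a_j})(a_j)|\ge\de$ for all $j$. Then any values of modulus at most $1$ are attained on $\Lambda$ by some $f\in\K_{B^2}$ with $\|f\|\le8/\de^2$.
\end{lem}

\begin{proof}
Number the points so that $\Im a_j$ is nonincreasing. Put $p_k=(1+b_{a_k})/2$, $q_k=(1-b_{a_k})/2$ and
$$f_j=q_j^2\,\f B{b_{a_j}}\prod_{k>j}p_k\in\K_{B^2}.$$
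Since $|q_j|^2\le2(1-|p_j|)$, telescoping gives $\sum_j|f_j|\le2$. Since $p_k(z)=(z-\Re a_k)/(z-\ov a_k)$, we have $|p_k(a_j)|\ge|b_{a_k}(a_j)|$ for $k>j$, and so $|f_j(a_j)|\ge\de^2/4$. The values $w_j$ are attained by $\sum_jw_jf_j/f_j(a_j)$.
\end{proof}

Finally, we quote two facts that go back to Carleson's proof of the corona theorem \cite{C2}. They are Theorems 5.1 and 3.2 in \cite[Chapter VIII]{G}. In both, $f\in H^\infty(\C_+)$ and $\|f\|\le1$.

\begin{lem}\label{cut}
Given $0<\de<1$, there is $\psi\in C^\infty(\C_+)$ with $0\le\psi\le1$ such that $\psi=1$ where $|f|\ge\de$, $\psi=0$ where $|f|<\de'$, and $|\ov\partial\psi|\,dx\,dy$ has Carleson norm at most $C$. Here $\de'>0$ and $C$ depend only on $\de$.
\end{lem}

\begin{lem}\label{hall}
Given $0<\beta<1$, there is $\alpha=\alpha(\beta)>0$ such that, whenever $\sup_{T(I)}|f|\ge\beta$, the vertical projection of $\{z\in Q(I):|f(z)|<\alpha\}$ has measure at most $|I|/2$.
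\end{lem}

\section{Proofs of Theorems \ref{vino} and \ref{corona}}

Theorem \ref{vino} will follow by duality from an embedding inequality.

\begin{prop}\label{emb}
Let $\th$ be inner on $\C_+$, let $0<r<1$, and let $\mu$ be a Carleson measure carried by $\{|\th|\le r\}$. Then
$$\int|G|\,d\mu\le C(r)\|\mu\|_*\int_\R|\th G+\ov H|\,dx\qquad\text{for all }G,H\in H^1(\C_+).$$
\end{prop}

\begin{proof}
Denote the last integral by $D$. We first prove that
\begin{equation}\label{disc}
\sum_{\la\in\Lambda}|G(\la)|\Im\la\le C(r,\de)D
\end{equation}
whenever $\Lambda\subset\{|\th|\le r\}$ is as in Lemma \ref{vlem}.

Put $M=8/\de^2$, and assume for the moment that $|\th|\le1/(2M)$ on $\Lambda$. Let $\Sigma(G):=2\pi\sum_\Lambda|G(\la)/B'(\la)|$. By the residue theorem and Lemma \ref{vlem}, there is $f\in\K_{B^2}$ with $\|f\|\le M$ and $\int_\R fG/B\,dx=\Sigma(G)$. With $f_1:=B^2\ov f\in H^\infty$, we have
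$$\int_\R f\ov B\,(G+\ov{\th H})\,dx=\Sigma(G)+\ov{\int_\R\f{\th f_1H}B\,dx}.$$
Evaluating the last integral by residues, we get $\Sigma(G)\le MD+\f12\Sigma(H)$. Now $|\th G+\ov H|=|\th H+\ov G|$ on $\R$, so $G$ and $H$ may be interchanged. Hence $\Sigma(G)\le2MD$. This gives \eqref{disc}, since $|B'(\la)|\le1/(2\Im\la)$.

In general, split $\Lambda$ into at most $C(r,\de)$ parts, on each of which $|\th_a|\le1/(2M)$ for some $a$ with $|a|\le r$. On $\R$ we have $|\th_ae_aG+\ov{e_aH}|\le2|\th G+\ov H|$, and $|e_a|\ge1-r$ everywhere. Applying the special case to $\th_a$, $e_aG$ and $e_aH$ proves \eqref{disc}.

We pass to $\mu$ by a stopping time argument; compare \cite[Section VIII.1]{G}. Fix a compact set $K\subset\{|\th|\le r\}$. For $k\in\Z$, let $\mathcal F_k$ consist of the maximal dyadic intervals $I$ such that $|G|>2^k$ somewhere on $K\cap T(I)$, and let $O_k$ be their union. Then $O_{k+1}\subset O_k$ and
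$$\int_K|G|\,d\mu\le\sum_k2^k\mu\big(K\cap\{|G|>2^k\}\big)\le\|\mu\|_*X,\qquad X:=\sum_k2^k|O_k|<\infty.$$
Call a pair $(k,I)$ with $I\in\mathcal F_k$ {\it good} if $|I\setminus O_{k+1}|\ge|I|/4$. The other pairs contribute at most $\f43\sum_k2^k|O_{k+1}|=\f23X$ to $X$. For each good pair, pick $\la\in K\cap T(I)$ with $|G(\la)|>2^k$. Then
$$X\le3\sum_{\text{good}}2^k|I|\le6\sum_\la|G(\la)|\Im\la.$$
An interval occurs in at most one good pair, and the sets $I\setminus O_{k+1}$ are pairwise disjoint. Thus each dyadic $T(I)$ contains at most one of the $\la$'s, and $\sum\Im\la\cdot\de_\la$ has Carleson norm bounded by an absolute constant. Sort the intervals by the parity of their generation and of their position in it. This splits the $\la$'s into four separated sets, which satisfy the hypothesis of Lemma \ref{vlem} with an absolute $\de$; see \cite[Theorem VII.1.1]{G}. So \eqref{disc} yields $X\le C(r)D$, and it remains to let $K$ increase.
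\end{proof}

\noindent{\it Proof of Theorem \ref{vino}.} It suffices to find $g$ in $\K_{\ph\th}$, since we may then subtract a constant multiple of $\ph\th$. We can therefore work in $\C_+$. Let $s$ be the supremum in the statement.

Take $\psi$ from Lemma \ref{cut} with $f=\ph$ and $\de=c/2$. The measure $\mu=|\ov\partial\psi|\,dx\,dy$ is carried by $\{\de'\le|\ph|\le c/2\}$, and $|\th|\le r$ on this set by \eqref{dom}. Let $G\in H^1$ satisfy $G(z)=O(|z|^{-2})$ at infinity. Apply Green's formula to $\psi hG/\ph$ on $\{\Im z>t\}$ and let $t\to0$. Since $\psi/\ph$ is bounded and $\psi(x+it)\to1$ a.e., we obtain
$$\left|\int_\R\ov\ph hG\,dx\right|\le\f{2s}{\de'}\int|G|\,d\mu.$$
By density, this holds for all $G\in H^1$.

Proposition \ref{emb} now shows that $G+\ov{\th H}\mapsto\int_\R\ov\ph hG\,dx$ is a well-defined functional of norm at most $C(c,r)s$ on the subspace $H^1+\ov{\th H^1}$ of $L^1$. Represent it by $u\in L^\infty$ with $\|u\|\le C(c,r)s$. Taking $H=0$ gives $u-\ov\ph h\in H^\infty$, and taking $G=0$ gives $\th\ov u\in H^\infty$. Hence $g:=\ph u$ has the required properties. To get \eqref{sum}, take $\ph=\th$ and $c=r=1/2$. \qed

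\begin{cor}\label{approx}
Assume \eqref{dom}. Then, for $F\in\K_\ph$ and $n\ge1$,
$$\operatorname{dist}(F,\K_{\th^n})\le C(c,r)\,r^n\|F\|.$$
\end{cor}

\begin{proof}
Apply Theorem \ref{vino} to $h=\th^n\ph\ov F$ and put $v=\th^n\ph\ov g$. Then $v\in H^\infty$, $\|v\|\le C(c,r)r^n\|F\|$, and $\th^n\ov{(F-v)}=\ov\ph(h-g)\in H^\infty$.
\end{proof}

The next proof combines the Koszul complex with a symmetrization in the spirit of Garnett and Jones \cite{GJ}.

\medskip\noindent{\it Proof of Theorem \ref{corona}.} Necessity follows by representing $h=1$ and $h=\th^3$, and conjugating the second representation.

Now assume \eqref{cc} and put $W:=\sum_if_if_i^\#\in\K_{\th^2}$. On $\T$ we have $W=\th\sum_i|f_i|^2$, so $\de^2\le|W|\le1$ there. By Lemma \ref{bern},
$$|W(z)|^2\ge\de^4-(1-|\th(z)|^4),\qquad z\in\D.$$
The inner factor $\ph$ of $W$ therefore satisfies \eqref{dom} with constants depending only on $\de$, while the outer factor is invertible. Theorem \ref{vino} gives
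\begin{equation}\label{split}
W^{-1}H^\infty=\ov\ph H^\infty\subset H^\infty+\th\ov{H^\infty},
\end{equation}
with bounds depending only on $\de$.

By Carleson's corona theorem \cite{C2}, there are $\alpha_i,\beta_i\in H^\infty$ of norm at most $C(N,\de)$ with $\sum f_i\alpha_i=\sum f_i^\#\beta_i=1$. Given $h\in\K_{\th^3}$, put $h_1=\th^3\ov h$ and define antisymmetric matrices by
$$A_{ik}=h\,\f{\alpha_if_k^\#-\alpha_kf_i^\#}W,\qquad A'_{ik}=h_1\,\f{\beta_if_k-\beta_kf_i}W.$$
In vector notation, $Af=h\alpha-hf^\#/W$ and $A'f^\#=h_1\beta-h_1f/W$. Conjugate the second identity on $\T$, multiply by $\th^2$, and subtract it from the first. Since $\ov W=\ov\th^2W$, the result is
$$(A-\th\ov{A'})f=h\alpha-\th^2\,\ov{h_1\beta}.$$
By \eqref{split}, $A-\th\ov{A'}=X+\th\ov Y$ for some antisymmetric matrices $X$ and $Y$ whose entries lie in $H^\infty$ and have norm at most $C(N,\de)\|h\|$. The vector
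$$g:=h\alpha-Xf=\th^2\,\ov{(h_1\beta+Yf^\#)}$$
then has entries in $\K_{\th^2}$, and $\sum f_ig_i=h$ because $X$ is antisymmetric. \qed

\section{Proof of Theorem \ref{main}: the construction}

This section establishes a half-plane version of the implication (e)$\Rightarrow$(a).

\begin{prop}\label{key}
Let $\th$ be a nonconstant inner function on $\C_+$ and let $0<\eps\le1$. Let $S_j$ be vertical segments with endpoints $z_j=x_j+iy_j$ and $z_j^*=x_j+iY_j$, where $0<y_j<Y_j$. Suppose that
$$\ell_\th(S_j)\ge\eps,\qquad d_\th(S_j,S_k)\ge\eps\quad(j\ne k),$$
and that $\sum_jY_j\de_{z_j^*}$ is a Carleson measure. Then $\{z_j\}$ is interpolating for $\K_{\th^n}$ for some $n$.
\end{prop}

The plan is to attach to each $z_j$ a finite Blaschke product $\ph_j$ that equals $1$ at infinity and is far from $1$ at $z_j$. The $\ph_j$'s will play the role of the Blaschke factors in Lemma \ref{vlem}. Their product will satisfy \eqref{dom}, so Corollary \ref{approx} will bring us back to a power of $\th$.

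\medskip\noindent{\it Step 1. Reductions.} By Frostman's theorem, some $\th_a$ is a Blaschke product. The length elements of $\th$ and $\th_a$ are comparable. In view of \eqref{shift}, we may decrease $\eps$ and assume that $\th$ itself is a Blaschke product.

For any choice of points $\ze_k\in S_k$, the measure $\sum_k\Im\ze_k\cdot\de_{\ze_k}$ is Carleson, uniformly in the choice. Indeed, if $\ze_k\in Q(I)$, then either $z_k^*\in Q(I)$ or $S_k$ meets the top side of $Q(I)$. That side has $\th$-length at most $1/2$, so it meets at most $1+1/(2\eps)$ of the segments. In particular, we may shorten the segments from above and assume that $\ell_\th(S_j)=\eps$.

Apply Carleson's embedding theorem to the function $\ze\mapsto(1-\ov{\th(z)}\th(\ze))/(\ze-\ov z)$. Its squared $H^2$ norm is $\pi\om(z)/\Im z$, and its numerator has modulus at least $\om(\ze)/2$. We obtain
\begin{equation}\label{pack}
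\sum_k\om(\ze_k)^2P(z,\ze_k)\le C_1\om(z),\qquad z\in\C_+,\quad\ze_k\in S_k.
\end{equation}

We fix a number $0<\eta\le\eps/1000$, which will have to be small in terms of $\eps$ and $C_1$ only. A vertical segment is called {\it thin} if $\om<\eta$ on it, and {\it thick} otherwise.

\medskip\noindent{\it Step 2. Potentials.} For a family $E$ of points of $\C_+$, with repetitions allowed, put
$$\si_E:=\sum_{a\in E}\Im a\cdot\de_a,\qquad V_E(x+it):=\int\f{t\,d\si_E(a)}{t^2+|a-x|^2}.$$
We have
\begin{equation}\label{geom}
t^2+|a-x|^2\le|x+it-\ov a|^2\le2(t^2+|a-x|^2),
\end{equation}
so that $2V_E\le\sum_{a\in E}P(\cdot,a)\le4V_E$. Let $0<y<t$ and $U:=\int_y^tV_E(x+is)\,ds/s$. Then
\begin{gather}
\si_E\{a:|a-x|\le t\}\le2tV_E(x+it),\label{F1}\\
\int_{|a-x|\le3t}\f{d\si_E(a)}{\max(y,|a-x|)}\le2U+20V_E(x+it),\label{F2}\\
U\le\f\pi2\int_{y<|a-x|\le t}\f{d\si_E(a)}{|a-x|}+2V_E(x+iy)+2V_E(x+it).\label{F3}
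\end{gather}
The first inequality is clear. For the other two, let $\rho=|a-x|$ and consider $\int_y^t(s^2+\rho^2)^{-1}ds$. This is at least $1/(2\max(y,\rho))-1/t$, and $1/t\le10t/(t^2+\rho^2)$ when $\rho\le3t$; hence \eqref{F2}. The same integral is at most each of $1/y$, $\pi/(2\rho)$ and $t/\rho^2$. Using these bounds for $\rho\le y$, $y<\rho\le t$ and $\rho>t$, respectively, gives \eqref{F3}.

Let $\mathcal Z$ be the family of zeros of $\th$, the copies of a multiple zero being treated as different elements. Since $\om\le\sum_{a\in\mathcal Z}P(\cdot,a)\le-\log(1-\om)$, we have
\begin{equation}\label{VZ}
\om/4\le V_{\mathcal Z}\le\om\quad\text{wherever }\om\le1/2.
\end{equation}

\begin{lem}\label{thin}
Let $[x+iy,x+it]$, $y<t$, be a thin segment of $\th$-length at least $\eps/2$. Put $A=\{a\in\mathcal Z:y<|a-x|\le t\}$, and define the weight of a subfamily of $A$ as the sum of $\Im a/|a-x|$ over it. Then $A$ has weight at least $\eps/8$. Moreover, each subfamily of weight at least $\eps/16$ contains a finite family $E$ with
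$$|1-B_E(x+iy)|\ge\eps/80,\qquad|1-B_E(x+it)|\le\eps/160.$$
\end{lem}

\begin{proof}
By \eqref{VZ} and \eqref{F3}, the weight of $A$ is at least $\f2\pi(\eps/4-4\eta)\ge\eps/8$.

For $a\in A$, let $\xi_a:=1-b_a(x+iy)=2i\Im a/(x+iy-\ov a)$. Then $\Re\xi_a\ge0$. From \eqref{geom}, and from \eqref{F1} at height $|a-x|$, we get
$$\f{\Im a}{|a-x|}\le|\xi_a|\le\f{2\Im a}{|a-x|}\le4\eta.$$
Within the given subfamily, the $\xi_a$'s lying in one of the two right quadrants satisfy $\sum|\xi_a|\ge\eps/32$. Among these choose a finite family $E$ for which $s:=\sum_E|\xi_a|$ lies between $\eps/40$ and $\eps/40+4\eta$. Since $s\le1/5$,
$$\Big|1-\prod_E(1-\xi_a)\Big|\ge\Big|\sum_E\xi_a\Big|-(e^s-1-s)\ge\f s{\sqrt2}-s^2\ge\f\eps{80}.$$
Finally, $|1-B_E(x+it)|\le\f2t\sum_A\Im a\le4\eta$ by \eqref{F1}.
\end{proof}

\noindent{\it Step 3. Separating two points.} We claim that for $j\ne k$ there are functions
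\begin{equation}\label{two}
h_{jk}\in\K_\th\quad\text{with}\quad h_{jk}(z_j)=1,\quad h_{jk}(z_k)=0,\quad\|h_{jk}\|\le C(\eps,\eta).
\end{equation}
Lemma \ref{thin} is valid for any Blaschke product. We may therefore apply an automorphism of $\C_+$ and assume that the two points are $iy$ and $it$, with $y<t$. The segment joining them has $\th$-length at least $\eps$. Since $\K_\th$ contains the constants, it suffices to find $f\in\K_\th$ with $\|f\|\le4$ and $|f(iy)-f(it)|\ge c(\eps,\eta)>0$.

If the segment is thin, take $f=B_E$ from Lemma \ref{thin}; it divides $\th$ and so lies in $\K_\th$. Otherwise, the segment contains a point $\ze$ with $\om(\ze)\ge\eta$, and we take $f=e_{\th(\ze)}\,(b_\ze-b_\ze(it))$, using \eqref{eb}. Here $|e_{\th(\ze)}|\ge\eta/2$. Also $b_\ze(iy)\le0\le b_\ze(it)$, so $b_\ze(it)-b_\ze(iy)$ is at least the pseudohyperbolic distance between $iy$ and $it$, which is at least $\tanh\eps$. This proves \eqref{two}.

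\medskip\noindent{\it Step 4. The Blaschke products $\ph_j$.} From now on we consider only a finite set $J_0$ of indices. All constants will be independent of $J_0$. Let $J$ be either the set of all $j\in J_0$ with $S_j$ thick, or the set of those with $S_j$ thin. We shall construct finite families $E_j$, $j\in J$, such that $\ph_j:=B_{E_j}$ satisfies
\begin{equation}\label{P1}
|1-\ph_j(z_j)|\ge c_0:=\eps/80,\qquad E_j\subset\{a:|a-x_j|\le Y_j\},
\end{equation}
and such that the union $E$ of the $E_j$'s, counted with repetitions, satisfies
\begin{equation}\label{P2}
V_E\le C_2\,\om\quad\text{on}\quad\{\om\le1/2\}\cup\bigcup_{j\in J}S_j
\end{equation}
with some $C_2\ge1$.

In the thick case, choose $\ze_j\in S_j$ with $\om(\ze_j)\ge\eta$ and put $E_j=\{\ze_j\}$. Then $|1-\ph_j(z_j)|\ge1$, and \eqref{P2} follows from \eqref{pack}.

In the thin case, the $E_j$'s will be disjoint subfamilies of $\mathcal Z$, so that \eqref{P2} will follow from \eqref{VZ}. Let $x_j+it_j$ bisect $S_j$ with respect to $\th$-length, that is,
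$$\int_{y_j}^{t_j}\om(x_j+is)\f{ds}s=\int_{t_j}^{Y_j}\om(x_j+is)\f{ds}s=\eps.$$
Let $A_j$ be the family that Lemma \ref{thin} associates with the lower half. Let $T_j$ maximize $\sqrt s\,\om(x_j+is)$ over $[t_j,Y_j]$, and put $\ze_j=x_j+iT_j$. Estimating the second integral, we find that $\eps\le2\sqrt{T_j/t_j}\,\om(\ze_j)$. Together with \eqref{F1}, this gives
\begin{equation}\label{mass}
\sum_{a\in A_j}\Im a\le2\eta t_j\le8\eta\eps^{-2}\,T_j\,\om(\ze_j)^2.
\end{equation}

Assign each $a\in\bigcup_{k\in J}A_k$ to a single index $k$ that minimizes $|a-x_k|$ among those with $a\in A_k$. Fix $j$, and call $a\in A_j$ {\it lost} if it is assigned to another index. For $y_j\le s\le t_j$, let $\la(s)$ be the sum of $\Im a$ over the lost zeros with $|a-x_j|\le s$.

Suppose that such a zero is assigned to $k$. Then $y_k<|a-x_k|\le s$ and $|x_j-x_k|\le2s$. By the Schwarz--Pick lemma, $\om\le C\eta$ on the horizontal segment from $x_j+is$ to $x_k+is$, with $C$ absolute. For small $\eta$, that segment has $\th$-length less than $\eps$, so $x_k+is\notin S_k$. Since $y_k<s$, it follows that $Y_k<s$, and hence $P(x_j+is,\ze_k)\ge T_k/(2s)$. Summing \eqref{mass} over all such $k$ and using \eqref{pack}, we obtain
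$$\la(s)\le16C_1\eta\eps^{-2}\,s\,\om(x_j+is).$$
The weight of the lost part of $A_j$ is therefore
$$\f{\la(t_j)}{t_j}+\int_{y_j}^{t_j}\f{\la(s)}{s^2}\,ds\le16C_1\eta\eps^{-2}(\eta+\eps)\le\f\eps{16},$$
provided that $\eta$ is small enough. The zeros assigned to $j$ thus have weight at least $\eps/16$. Lemma \ref{thin} extracts from them a family $E_j$ satisfying \eqref{P1}.

\medskip\noindent{\it Step 5. A one-sided estimate.} Order $J$ so that $Y_j$ is nonincreasing. We claim that
\begin{equation}\label{row}
\sum_{k>j}\Re\big(1-\ph_k(z_j)\big)\le C_3,\qquad j\in J.
\end{equation}
We have $2\Re(1-\ph_k)=(1-|\ph_k|^2)+|1-\ph_k|^2$, and $\sum_k(1-|\ph_k(z_j)|^2)\le4V_E(z_j)\le4C_2$. It remains to sum the squares of
$$u_k:=|1-\ph_k(z_j)|\le\sum_{a\in E_k}|1-b_a(z_j)|\le2\int\f{d\si_{E_k}(a)}{\max(y_j,|a-x_j|)}.$$

If $k>j$ and $|x_k-x_j|\le2Y_j$, then $E_k\subset\{|a-x_j|\le3Y_j\}$. By \eqref{F2} and \eqref{P2}, the sum of these $u_k$ is bounded by a constant. So is the sum of their squares, since $u_k\le2$.

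If $k>j$ and $d:=|x_k-x_j|>2Y_j$, then $d/2\le|a-x_j|\le3d/2$ on $E_k$. By \eqref{F1} and \eqref{P2}, the total mass $M_k$ of $\si_{E_k}$ is at most $2C_2Y_k\le2C_2Y_j$. Hence
$$u_k^2\le16M_k^2/d^2\le32C_2Y_jM_k/d^2\le CV_{E_k}(z_j^*).$$
These terms add up to at most $CV_E(z_j^*)\le CC_2$, and \eqref{row} follows.

\medskip\noindent{\it Step 6. Interpolation on subsequences.} Choose an integer $N\ge2$ with $(1-c_0^2/4)^{N/2}\le c_0^2/32$. Put $\gamma=\min(1/N,c_0^2/16)$ and fix an integer $L\ge C_3/\gamma$.

We distribute the indices of $J$ among $L$ classes, starting from the last index and going backwards. The terms in \eqref{row} are nonnegative, so each $j$ can be put in a class whose later members contribute at most $\gamma$ to that sum. Within each class, \eqref{row} then holds with $\gamma$ in place of $C_3$.

Let all indices now range over one class. Put $p_k=(1+\ph_k)/2$, $q_k=(1-\ph_k)/2$ and
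$$f_j:=q_j^2\prod_{k>j}p_k^N\in\K_{B_E^N}.$$
Since $|q_j|^2\le1-|p_j|^2\le1-|p_j|^N$, telescoping shows that $\sum_j|f_j|\le1$ and $\sum_{j<k}|f_j|\le|p_k|^N$ on $\C_+$. We also have $|q_k(z_k)|\ge c_0/2$, as well as
$$|q_j|^2\le\tfrac12\Re(1-\ph_j),\qquad|p_j|\ge1-\tfrac12\Re(1-\ph_j).$$
Consequently,
\begin{gather*}
\sum_{j<k}|f_j(z_k)|\le\f{c_0^2}{32},\qquad\sum_{j>k}|f_j(z_k)|\le\f\gamma2\le\f{c_0^2}{32},\\
|f_k(z_k)|\ge\f{c_0^2}4\Big(1-\f{N\gamma}2\Big)\ge\f{c_0^2}8.
\end{gather*}
The matrix $(f_j(z_k))_{k,j}$ is thus diagonally dominant, and its inverse $(\tau_{jk})$ satisfies $\sum_k|\tau_{jk}|\le16/c_0^2$. The functions $F_k:=\sum_j\tau_{jk}f_j\in\K_{B_E^N}$ then satisfy
\begin{equation}\label{beur}
F_k(z_j)=\de_{jk},\qquad\sum_k|F_k|\le16/c_0^2,
\end{equation}
with $j$ and $k$ in the given class.

\medskip\noindent{\it Step 7. Assembling the classes.} Let $\Psi$ be the product of the two functions $B_E^N$ arising in the thick and thin cases. We have split $J_0$ into at most $2L$ classes, each equipped with functions $F_k\in\K_\Psi$ satisfying \eqref{beur}. We join them by the argument of Varopoulos \cite{Va}. For two different classes $J'$ and $J''$, put
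$$\chi_{J',J''}:=\sum_{k\in J'}F_k\Big(1-\sum_{j\in J''}F_jh_{jk}\Big)\in\K_{\Psi^2\th}.$$
By \eqref{two} and \eqref{beur}, this function is bounded by a constant, equals $1$ at the points indexed by $J'$, and vanishes at those indexed by $J''$. Given values $w_j$ with $|w_j|\le1$, define
$$F:=\sum_{J'}\Big(\sum_{k\in J'}w_kF_k\Big)\prod_{J''\ne J'}\chi_{J',J''}.$$
Then $F(z_j)=w_j$ for all $j\in J_0$, $\|F\|\le C$, and $F\in\K_\ph$ with $\ph:=(\Psi^2\th)^{2L}$.

By \eqref{P2}, $|B_E|^2\ge1-4V_E\ge1/2$ wherever $\om\le1/(8C_2)$. Hence $\ph$ satisfies \eqref{dom} with $c$ and $r$ independent of $J_0$. Corollary \ref{approx} provides an $n$, independent of $J_0$ and of the $w_j$'s, and a function $G\in\K_{\th^n}$ with $\|F-G\|\le1/2$.

Let $J_0$ increase to the whole index set, and take a weak-star cluster point of the $G$'s. It belongs to $\K_{\th^n}$, has norm at most $C+1$, and differs from $w_j$ by at most $1/2$ at each $z_j$. Successive approximation completes the proof of Proposition \ref{key}. \qed

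\section{Proof of Theorem \ref{main}: the equivalences}

\noindent(e)$\Rightarrow$(a). The radial segments $R_j=[z_j^\eps,z_j]$ are at $d_\th$-distance at least $\eps$ from each other. In particular, the $z_j^\eps$ are hyperbolically separated. Set aside the finitely many $j$ with $|z_j^\eps|<1/2$.

Put $\Theta(w)=\th(e^{iw})$ for $w\in\C_+$, and consider all lifts of the remaining segments under $w\mapsto e^{iw}$. These are vertical segments, and their upper endpoints generate a Carleson measure. The element of $\th$-length pulls back to $(1-|\Theta|^2)|dw|/(2\sinh\Im w)$, which does not exceed the element of $\Theta$-length. So each lift has $\Theta$-length at least $\eps$, and lifts of different segments are at $d_\Theta$-distance at least $\eps$.

A curve joining two different lifts of the same $R_j$ projects to a curve that starts in $\{|z|\ge1/2\}$ and meets the opposite radius. The projection has Euclidean length at least $1/2$. Its $\th$-length is then bounded below, since
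$$\f{1-|\th(z)|^2}{1-|z|^2}\ge\f{1-|\th(0)|}{1+|\th(0)|}$$
by the Schwarz--Pick lemma. Thus Proposition \ref{key} applies, possibly with a smaller $\eps$.

Lift the given bounded values periodically and interpolate them by $F\in\K_{\Theta^n}$. Any weak-star cluster point of the averages $\f1m\sum_{k=1}^mF(\cdot+2\pi k)$ is a $2\pi$-periodic solution in $\K_{\Theta^n}$. It has the form $f(e^{iw})$ with $f\in\K_{\th^n}$.

The omitted points can be restored one at a time. If $\ze$ is one of them, then $g=e_{\th(\ze)}b_\ze\in\K_\th$ vanishes at $\ze$ and is bounded away from zero at the other nodes. Functions of the form $\text{const}+gf$ therefore interpolate on the enlarged sequence, with $n$ increased by $1$. Finally, multiplication by the invertible function $e_{\th(0)}\in K^\infty_\th$ maps $\K_{\th^n}$ into $K^\infty_{\th^{n+1}}$. This proves (a).

\smallskip\noindent(a)$\Rightarrow$(b). This is the open mapping theorem.

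\smallskip\noindent(b)$\Rightarrow$(e). We show that (e) holds for {\it all} sufficiently small $\eps$. Normalize so that $\|f_j\|\le1$ and $f_j(z_k)=\de\cdot\de_{jk}$, with $0<\de<1$. Then \eqref{carl} holds, and $d_\th(z_j,z_k)\ge\de/n$ for $j\ne k$ by Lemma \ref{bern}.

Let $\eps\le\de/(3n)$. As above, we may ignore the $j$'s with $|z_j^\eps|<1/2$. Write $z_j=e^{i(x_j+iy_j)}$ and $z_j^\eps=e^{i(x_j+iY_j)}$ with $0\le x_j<2\pi$. The indices with $Y_j<2y_j$ contribute a Carleson measure by \eqref{carl}, so we consider only those with $Y_j\ge2y_j$.

Let $I_j$ be the dyadic interval with $x_j+iY_j\in T(I_j)$, and put $g_j(w)=f_j(e^{iw})$. By Lemma \ref{bern}, $|g_j(x_j+iY_j)|\ge\de/2$, whereas $|g_j|\le n\eps$ on the segment $[x_k+iY_k/2,x_k+iY_k]$ for $k\ne j$. The two constants theorem gives $|g_j|\le(n\eps)^\kappa$ on $T(I_k)$, with an absolute $\kappa>0$. Suppose $\eps$ is so small that $(n\eps)^\kappa<\min(\de/2,\alpha(\de/2))$. Then the $I_j$'s are distinct, and by Lemma \ref{hall} the intervals $I_k\subsetneq I_j$ cover at most half of $I_j$. Summing over generations, we get $\sum_{I_k\subset I}|I_k|\le2|I|$ for every dyadic $I$. This is the required Carleson condition.

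\smallskip\noindent(a)$\Rightarrow$(c). Separation has just been checked. We may assume that $n\ge2$. By \eqref{sum}, each $f\in K^\infty_{\th^n}$ equals $g_0+\th f_1$ with $g_0\in K^\infty_{\th^2}$ and $f_1\in H^\infty$. Since $\th^{n-1}\ov f_1=\th^n(\ov f-\ov g_0)$, we have $f_1\in K^\infty_{\th^{n-1}}$. Iterating, we obtain
$$f=\sum_{i=0}^{n-2}\th^ig_i,\qquad g_i\in K^\infty_{\th^2},\quad\|g_i\|\le C(n)\|f\|.$$
Given $\tau>0$, split the sequence into finitely many parts, on each of which $|\th(z_j)-a|<\tau$ for some $a\in\D$. On such a part, $f$ differs from $\sum_ia^ig_i\in K^\infty_{\th^2}$ by at most $n^2C(n)\tau\|f\|$. For small $\tau$, successive approximation shows that each part is interpolating for $K^\infty_{\th^2}$.

\smallskip\noindent(c)$\Rightarrow$(e). Each part satisfies (b), and hence satisfies (e) for all small $\eps$. A finite sum of Carleson measures is a Carleson measure.

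\smallskip\noindent(a)$\Rightarrow$(d). Let $M$ be the interpolation constant, and take $\eps=1/(2nM)$. If $f\in K^\infty_{\th^n}$ and $\|f\|\le M$, then $|f(z'_j)-f(z_j)|\le1/2$ by Lemma \ref{bern}. By successive approximation, $\{z'_j\}$ is interpolating, so it satisfies \eqref{carl}.

\smallskip\noindent(d)$\Rightarrow$(e). Suppose (d) holds with $3\eps$ in place of $\eps$. Then $d_\th(z_j,z_k)>3\eps$ for $j\ne k$, since otherwise we could take $z'_j=z'_k$. It remains to apply (d) with $z'_j=z_j^\eps$. \qed

\section{Proof of Theorem \ref{sharp}}

We work in $\C_+$ and prove the assertion for the larger space $\K_B$. The zeros will be placed on binary trees, along which the functions in $\K_B$ behave like bounded martingales.

For each integer $m\ge10$, put $\eps=m^{-2}$ and $D=m^3$. To each word $v=(v_0,\dots,v_{n-1})\in\{\pm1\}^n$ of length $|v|=n$, $0\le n\le D$, attach the point
$$a_v:=10^m+\sum_{l<n}v_l\eps^l+i\eps^{n+1}.$$
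Let $\Lambda$ consist of all these points, for all $m$, and let $B$ be the Blaschke product with zeros $\Lambda$. Note that $\sum_{a\in\Lambda}\Im a<\infty$. If $u\ne v$ are words from the same tree whose longest common prefix has length $n$, then $|\Re a_u-\Re a_v|\ge\eps^n/2$. Hence the intervals $[\Re a-\Im a,\Re a+\Im a]$, $a\in\Lambda$, are pairwise disjoint, and $B$ is interpolating.

Each $f\in\K_B$ has the form
\begin{equation}\label{rep}
f(z)=c+\sum_{a\in\Lambda}c_a\f{\Im a}{z-\ov a},\qquad|c|+\sup_a|c_a|\le C\|f\|.
\end{equation}
To see this, put $\ov c_a=f^\#(a)/(B'(a)\Im a)$. The series then converges in $H^2(\C_+)$ to a function $g$, and $B\ov g\in H^2(\C_+)$ agrees with $f^\#$ on $\Lambda$. So both $f-g$ and its conjugate $(f^\#-B\ov g)/B$ lie in $(z+i)H^2(\C_+)$. It follows that $f-g$ is a constant, namely $\lim_{y\to\infty}f(iy)$.

Suppose that $\Lambda$ is a union of $L$ sets, on each of which any values of modulus at most $1$ are attained by some $f\in\K_B$ with $\|f\|\le M$. The constants below may depend on $M$, but not on $m$.

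Fix $m$ and such an $f$, and write $c_v=c_{a_v}$. Define $s_\emptyset=c$ and $s_{v\pm}=s_v\pm\eps c_v$, where $v\pm$ is the word $v$ followed by $\pm1$. We claim that
\begin{equation}\label{mart}
f(a_v)=s_v+\f{c_v}{2i}+O(1/m).
\end{equation}
Indeed, put $z=a_v$ in \eqref{rep}. The term with $a=a_v$ equals $c_v/(2i)$. The proper prefix $u$ of $v$ of length $n$ contributes $c_uv_n\eps+O(\eps^2)$. The words that are not prefixes of $v$, and whose longest common prefix with $v$ has length $n$, satisfy $\sum\Im a_u=O(\eps^{n+2})$ and so contribute $O(\eps^2)$. The other trees contribute $O(10^{-m})$. Since $D\eps^2=1/m$, we get \eqref{mart}. In particular, $s_v=O(1)$.

One of the $L$ sets contains the points $a_v$, $v\in S$, for a family $S$ of words with $m\le|v|<D$ and
$$\sum_{v\in S}2^{-|v|}\ge\f{D-m}L.$$
Let $w_v$, $v\in S$, be independent symmetric random signs, and put $w_v=0$ for $v\notin S$. For each choice of signs, take $f$ as above with $f(a_v)=w_v$ for $v\in S$. Define
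$$\nu(\emptyset)=1,\qquad\nu(v\pm)=\nu(v)\,\f{2\pm w_v}4,$$
so that $\nu$ is a probability distribution on each generation. Then
$$O(1)=\sum_{|v|=D}\nu(v)s_v-c=\f\eps2\sum_{v\in S}\nu(v)w_vc_v.$$
For $v\in S$, let $v'$ be its prefix of length $|v|-m$. Since $s_v-s_{v'}=O(m\eps)$, \eqref{mart} gives $c_v=2i(w_v-s_{v'})+O(1/m)$. Also, $\eps\sum_S\nu(v)\le m$. Therefore
\begin{equation}\label{last}
\eps\sum_{v\in S}\nu(v)\le C+C\eps\sum_{|u|<D}\Big|\sum_{v\in S,\ v'=u}\nu(v)w_v\Big|.
\end{equation}

This inequality no longer involves $f$, and we take expectations. The mean of $\nu(v)$ is $2^{-|v|}$, so the left-hand side has mean at least $m/(2L)$. In the inner sum on the right, condition on the signs of all words shorter than $|u|+m$. This fixes the $\nu(v)$'s, and the conditional mean of the modulus is at most
$$\Big(\sum_{v\in S,\ v'=u}\nu(v)^2\Big)^{1/2}\le(3/4)^{m/2}\nu(u).$$
Thus \eqref{last} yields $m/(2L)\le C+Cm(3/4)^{m/2}$, which is false for large $m$. \qed

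\begin{thebibliography}{99}

\bibitem{AH} E. Amar and A. Hartmann, {\it Uniform minimality, unconditionality and interpolation in backward shift invariant subspaces}, Ann. Inst. Fourier (Grenoble) \textbf{60} (2010), 1871--1903.

\bibitem{Ba} A. Baranov, {\it Stability of bases and frames of reproducing kernels in model spaces}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 2399--2422.

\bibitem{Be} A. Beurling, {\it The collected works of Arne Beurling, Vol. 2: Harmonic analysis}, Birkh\"auser, Boston, 1989.

\bibitem{C1} L. Carleson, {\it An interpolation problem for bounded analytic functions}, Amer. J. Math. \textbf{80} (1958), 921--930.

\bibitem{C2} L. Carleson, {\it Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. (2) \textbf{76} (1962), 547--559.

\bibitem{Co} W. S. Cohn, {\it A maximum principle for star invariant subspaces}, Houston J. Math. \textbf{14} (1988), 23--37.

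\bibitem{D} K. M. Dyakonov, {\it A free interpolation problem for a subspace of $H^\infty$}, Bull. Lond. Math. Soc. \textbf{50} (2018), 477--486.

\bibitem{FHRT} E. Fricain, A. Hartmann, W. T. Ross, and D. Timotin, {\it An analytic approach to estimating the solutions of B\'ezout's polynomial identity}, arXiv:2310.12734.

\bibitem{G} J. B. Garnett, {\it Bounded analytic functions}, revised first edition, Springer, New York, 2007.

\bibitem{GJ} J. B. Garnett and P. W. Jones, {\it The corona theorem for Denjoy domains}, Acta Math. \textbf{155} (1985), 27--40.

\bibitem{GW} P. Gorkin and B. D. Wick, {\it Interpolation in model spaces}, arXiv:2009.01957.

\bibitem{HNP} S. V. Hru\v s\v c\"ev, N. K. Nikol'ski\u\i, and B. S. Pavlov, {\it Unconditional bases of exponentials and of reproducing kernels}, Lecture Notes in Math., 864, Springer, Berlin, 1981, pp. 214--335.

\bibitem{HV} S. V. Hru\v s\v c\"ev and S. A. Vinogradov, {\it Inner functions and multipliers of Cauchy type integrals}, Ark. Mat. \textbf{19} (1981), 23--42.

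\bibitem{J} P. W. Jones, {\it $L^\infty$ estimates for the $\ov\partial$ problem in a half-plane}, Acta Math. \textbf{150} (1983), 137--152.

\bibitem{L} M. B. Levin, {\it An estimate of the derivative of a meromorphic function on the boundary of a domain}, Soviet Math. Dokl. \textbf{15} (1974), 831--834.

\bibitem{MNO} J. Marzo, S. Nitzan, and J.-F. Olsen, {\it Sampling and interpolation in de Branges spaces with doubling phase}, J. Anal. Math. \textbf{117} (2012), 365--395.

\bibitem{OS} J. Ortega-Cerd\`a and K. Seip, {\it Multipliers for entire functions and an interpolation problem of Beurling}, J. Funct. Anal. \textbf{162} (1999), 400--415.

\bibitem{Va} N. Th. Varopoulos, {\it Sur la r\'eunion de deux ensembles d'interpolation d'une alg\`ebre uniforme}, C. R. Acad. Sci. Paris S\'er. A \textbf{272} (1971), 950--952.

\bibitem{V} S. A. Vinogradov, {\it Some remarks on free interpolation by bounded and slowly growing analytic functions}, Zap. Nauchn. Sem. LOMI \textbf{126} (1983), 35--46.

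\end{thebibliography}
\end{document}
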